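\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\mT}{\mathcal{T}}
\newcommand{\mG}{\mathcal{G}}

\begin{document}

\title{Listing Heegaard splittings with Morse functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Johnson's theorem that, in a 3-manifold with a partially flat angled ideal triangulation, the Heegaard splittings of bounded genus can be listed without repetition, isotopy between them can be decided, and their smallest common stabilizations can be found. The proof works with paths of Morse functions. Its main tool is a lemma that makes a function standard inside a ball without raising its genus. Strongly irreducible splittings, disk complexes and minimal surfaces are not needed.
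\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, orientable 3-manifold with non-empty boundary and let $\mT$ be an ideal triangulation of $M$. If $\mT$ has a partially flat angle structure then it contains only finitely many normal and almost normal surfaces of each genus. Lackenby~\cite{lackenby} used this to construct a finite list that contains every Heegaard splitting of $M$ up to a given genus. He also showed that such a triangulation can be found whenever $M$ is simple and is not a ball. Lists for other classes of manifolds are due to Johannson~\cite{johannson} and Li~\cite{li}.

Lackenby's list may contain the same splitting many times, and Johnson~\cite{johnson} showed how to remove the repetitions. Our purpose is to give a simpler proof of Johnson's result.

\begin{Thm}
\label{mainthm}
Given a partially flat angled ideal triangulation of $M$, there are algorithms that
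\begin{enumerate}
\item list the Heegaard splittings of $M$ of genus at most a given $g$, one from each isotopy class,
\item decide whether two given Heegaard surfaces (for example, almost normal ones) are isotopic, and whether one is stabilized, and
\item find the common stabilization of least genus of two splittings that induce the same partition of $\partial M$.
\end{enumerate}
This holds whether or not the two sides of a splitting are ordered.
\end{Thm}

Johnson encodes splittings in a complex $\mathcal{D}^2$ of surfaces of index at most two. He obtains Theorem~\ref{mainthm} by showing that this complex records isotopies and that it can be constructed. We use a different encoding and make no claims about $\mathcal{D}^2$ itself.

We represent a splitting by a Morse function, called a \textit{sweepout}. Two splittings are isotopic after stabilizing to genus $g$ exactly when their sweepouts are joined by a \textit{$g$-path}, a path of functions along which the genus never exceeds $g$. The \textit{weight} of a surface counts its intersections with the edges of a thickened version of $\mT$, and the \textit{width} of a function is the largest weight of one of its levels. A surface is \textit{straight} if none of its arcs in a face returns to the edge where it started. Theorem~\ref{mainthm} follows from two statements that hold in every ideal triangulation.

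\begin{Thm}
\label{thinthm}
Suppose that every straight surface of genus at most $g$ has weight at most $W$. Then every sweepout of genus at most $g$ is joined by a $g$-path to one of width at most $W$. If two sweepouts of width at most $W$ are joined by a $g$-path then they are joined by a $g$-path of width at most $W$.
\end{Thm}

\begin{Thm}
\label{graphthm}
Given $g$ and $W$, one can construct a finite graph $\mG$, whose vertices are explicit sweepouts of genus at most $g$ and width at most $W$, with the following properties.
\begin{enumerate}
\item Every sweepout of genus at most $g$ and width at most $W$ is joined to a vertex by a $g$-path.
\item Adjacent vertices are joined by a $g$-path.
\item Vertices that are joined by a $g$-path of width at most $W$ lie in the same component of $\mG$.
\end{enumerate}
\end{Thm}

Section~\ref{sweepsect} reviews sweepouts. Section~\ref{ballsect} proves the lemma about balls on which both theorems rest, and Section~\ref{arcsect} uses it to move arcs without increasing width. Section~\ref{straightsect} computes $W$, which is the only use of the angle structure, and shows how to reduce the weight of a single level. Theorem~\ref{thinthm} is proved in Section~\ref{thinsect}. Section~\ref{moviesect} encodes sweepouts by words, and Section~\ref{finalsect} completes the proofs of Theorems~\ref{graphthm} and~\ref{mainthm}.

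The idea of thinning a two-parameter family of surfaces against the edges of $\mT$ is Johnson's, and builds on work of Gabai~\cite{gabai}, Rubinstein~\cite{rubinstein}, Stocking~\cite{stocking} and Bachman~\cite{bachman}. His proof iterates an axiomatic form of thin position, studies homotopy groups of disk complexes, and normalizes and classifies surfaces of index two. Colding, Gabai and Ketover~\cite{cgk} solved the corresponding problem for irreducible splittings of closed, non-Haken hyperbolic manifolds using multi-parameter min-max theory. We follow them in separating a bound on the isotopy from the construction of a finite graph, and our encoding uses the ``bent'' or ``crudely normal'' surfaces of these two papers. In place of their machinery we use one-parameter Cerf theory, which treats stabilized and weakly reducible splittings like all others.

Several smaller ingredients also have precedents. Filling the level circles of a sphere with disks goes back to Alexander's proof of the Schoenflies theorem. Extensions of functions from a sphere to a ball were studied by Curley~\cite{curley} and Barannikov~\cite{barannikov}. Rieck~\cite{rieck}, following Rubinstein and Scharlemann, compares a splitting of $S^3$ with a growing family of spheres. The resolution of crossings in Lemma~\ref{detourlem} is a planar form of the splitting-off argument for Eulerian graphs~\cite{lovasz}. The last section adapts the pumping lemma for finite automata and Whitehead's peak reduction.

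\section{Sweepouts}
\label{sweepsect}

Let $Q$ be a compact, connected, orientable 3-manifold whose boundary components have been divided into sets $\partial_- Q$ and $\partial_+ Q$, either of which may be empty. For $M$ itself we fix such a partition until the proof of Theorem~\ref{mainthm}. The genus of a disconnected surface is the sum of the genera of its components.

A \textit{sweepout} is a Morse function $f : Q \to [0,1]$ with $f^{-1}(0) = \partial_- Q$, with $f^{-1}(1) = \partial_+ Q$, and with no critical points on $\partial Q$. Its critical values need not be distinct. If $f$ has $c_i$ critical points of index $i$ then its \textit{genus} is
$$1 - \tfrac12 \chi(\partial_- Q) + c_1 - c_0.$$
Choose a generic gradient-like vector field. A regular neighborhood of $\partial_- Q$ and the descending manifolds of the points of index zero and one is the lower side of a Heegaard splitting $H(f)$ of this genus. This is the amalgamation of the handle decomposition given by $f$, and every splitting arises in this way.

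\begin{Def}
A \textit{$g$-path} is a smooth path of functions that are sweepouts of genus at most $g$, except at finitely many parameters where a pair of critical points is born or dies in the generic way.
\end{Def}

A small perturbation of a $g$-path is a $g$-path. The following dictionary is standard. (See~\cite{cerf}, \cite{laudenbach} and~\cite{johnson:stable}.) We recall the reasons for it.

\begin{Lem}
\label{cerflem}
Two sweepouts of genus at most $g$ are joined by a $g$-path if and only if their splittings are isotopic after being stabilized to genus $g$.
\end{Lem}

\begin{proof}
Along a generic path of functions and vector fields, no descending arc of an index-one point runs into an index-two point. Thus the graph that defines $H(f)$ changes only by isotopies, edge slides, births and deaths. A birth of indices one and two stabilizes $H(f)$, and the other births leave it unchanged. Since stabilization is unique up to isotopy, the genus $g$ stabilization is constant along a $g$-path.

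For the converse, use births to raise both genera to $g$. Reorder the critical points and isotope so that the two functions have the same Heegaard surface as a level, then cancel superfluous extrema. On each side of this surface the functions define complete systems of disks for a compression body. Any two such systems are related by slides~\cite[Appendix B]{bonahon}, and slides are realized by paths of Morse functions.
\end{proof}

A \textit{slab} of $f$ is a set $f^{-1}[a,b]$ where $a$ and $b$ are regular values. We will need to know that most slabs contribute nothing to $H(f)$.

\begin{Def}
A sweepout of $Q$ is \textit{inert} if its genus is zero or is equal to the genus of a component of $\partial_- Q$. A slab of $f$ is inert if $f$ is inert on each of its components.
\end{Def}

\begin{Lem}
\label{inertlem}
Any two inert sweepouts of $Q$ have isotopic splittings.
\end{Lem}

\begin{proof}
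If $\partial_- Q$ is empty then the lower side of each splitting is a ball. Otherwise, fix a component $F$ of $\partial_- Q$ of largest genus. The other components are spheres, and the lower side is a neighborhood of $\partial_- Q$ together with one arc from each of these spheres to $F$. Each side of a splitting carries the fundamental group, so $\pi_1(F) \to \pi_1(Q)$ is onto. The arcs are therefore unique up to homotopy with sliding endpoints. They are unique up to isotopy as well, since a crossing with an arc can be undone by passing over the sphere at its end.
\end{proof}

\begin{Lem}
\label{countlem}
If $f$ has genus at most $g$ then every regular level has genus at most $g$, and among any $2g+1$ slabs with disjoint interiors, at least one is inert.
\end{Lem}

\begin{proof}
The restriction of $f$ to a component of $f^{-1}[0,t]$ has a genus, which bounds the genus of its upper boundary. Let $G$ be the sum of these genera and let $k$ be the number that are positive. A 1-handle with both feet on one component raises its genus by one, and a 1-handle joining two components adds their genera. The other handles change neither $G$ nor $k$. Hence $G \leq g$ at every level, which proves the first claim.

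Call a 1-handle \textit{essential} if it has both feet on one component or joins two components of positive genus. Such a handle raises $2G - k$ and no handle lowers it, so there are at most $2g$ essential handles.

Suppose $f^{-1}[a,b]$ contains none. Form a graph whose vertices are the components of $f^{-1}[0,a]$ and the 0-handles of the slab, and whose edges are the 1-handles of the slab. This graph is a forest with at most one vertex of positive genus in each tree. A component $Q'$ of the slab has a similar graph, which is connected and has a vertex for each component of $\partial_- Q'$. It maps to the forest injectively on edges, so it is embedded. It is therefore a tree, and at most one component of $\partial_- Q'$ has positive genus. Thus $f$ is inert on $Q'$.
\end{proof}

\section{Functions on a ball}
\label{ballsect}

Let $f$ be a sweepout of $M$, let $B$ be a smooth ball in the interior of $M$ and write $u = f|_{\partial B}$. We say that $B$ is \textit{generic} for $f$ if $f$ has no critical points on $\partial B$ and $u$ is Morse with distinct critical values. A critical point of $u$ is \textit{inward} if $f$ increases into $B$ there, and \textit{outward} otherwise. As the level rises through a saddle of $u$, either two circles \textit{merge} or one circle \textit{splits}.

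\begin{Def}
A minimum or merging saddle of $u$ is \textit{correct} if it is inward. A maximum or splitting saddle is correct if it is outward. The function $f$ is \textit{plain} in $B$ if it has no critical points in $B$ and every critical point of $u$ is correct.
\end{Def}

The regular levels of a plain function meet $B$ in disks. Indeed, as the level rises, a minimum creates a disk, a merging saddle joins two disks by a band, a splitting saddle cuts a disk along an arc, and a maximum deletes a disk.

Conversely, take a germ of a function along $\partial B$ for which every critical point of $u$ is correct. These four operations then describe a function without critical points on a 3-manifold bounded by $\partial B$. This manifold consists of balls glued along disks in the pattern of the Reeb graph of $u$, which is a tree, so it is a ball. Hence the germ has a plain extension. Two plain extensions are matched, disk by disk, by a diffeomorphism of $B$ that fixes $\partial B$, so they are isotopic~\cite{cerf:gamma}.

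An incorrect point can be repaired. Choose coordinates near it in which $B = \{z \geq 0\}$ and $f = u(x,y) \pm z$. In a thin lens $0 \leq z \leq \zeta(x,y)$, replace $\pm z$ by a function $h(z)$ that agrees with it near $0$ and has one non-degenerate critical point. We call this a \textit{turn}. On the boundary of what remains of $B$, the function is a small perturbation of $u$ and the point has become correct. The turn creates one critical point of $f$. Its index is $0$, $1$, $2$ or $3$ according as the point is a minimum, a merging saddle, a splitting saddle or a maximum.

A function is \textit{standard} in $B$ if it has a turn at each incorrect point and is plain in the rest of $B$. Let $f^B$ be the function that agrees with $f$ outside $B$ and is standard in $B$. It is well defined up to a path of Morse functions that is constant outside $B$.

\begin{Lem}
\label{balllem}
If $f$ has genus at most $g$ and $B$ is generic for $f$ then $f$ is joined to $f^B$ by a $g$-path that is constant outside $B$.
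\end{Lem}

\begin{proof}
We first compare the genera. Let $m_{\rm in}$ and $m_{\rm out}$ count the inward and outward minima of $u$, and let $s_{\rm in}$ and $s_{\rm out}$ count its inward and outward merging saddles. On a sphere, the merging saddles are exactly those that join two components of the sublevel set, so
$$m_{\rm in} + m_{\rm out} - s_{\rm in} - s_{\rm out} = 1.$$
Let $b_i$ count the critical points of $f$ of index $i$ in $B$. The number of components of $B \cap f^{-1}[0,t]$ starts at zero and ends at one. It goes up by one at each index-zero point and at each inward minimum. It can go down, by one, only at an index-one point or an inward merging saddle. Therefore $b_0 + m_{\rm in} - b_1 - s_{\rm in} \leq 1$, or equivalently
\begin{equation}
\label{counteq}
s_{\rm out} - m_{\rm out} \leq b_1 - b_0.
\end{equation}
The left side is the value of $b_1 - b_0$ for $f^B$. Thus the genus of $f^B$ is at most that of $f$.

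Now let a ball $B_r$ grow inside $B$, starting as a tiny round ball about a regular point and ending as $B$. In the tiny ball $f$ is plain, so $f^{B_r}$ starts as $f$ and ends as $f^B$. By general position, $B_r$ is generic except at finitely many values of $r$. Between these values $f^{B_r}$ varies through Morse functions, whose genus is at most $g$ by the first paragraph. It suffices to join the functions on the two sides of each exceptional value by a path with at most one birth or death, since such a path is a $g$-path. There are four cases.

\textit{A critical point of $f$ crosses $\partial B_r$.} Near this point $f = q(x,y) + k(z)$, where $q$ is a non-degenerate quadratic form, $k$ has one critical point and the spheres are the planes $z = \text{constant}$. A critical point of $u$ changes between correct and incorrect. On both sides, the standard function is $q(x,y) + h(z)$ in a lens and is plain further in. The two functions $h$ have the same signs of slope at the ends of the interval, and have at most two critical points. They are therefore joined by a path with at most one birth or death.

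\textit{Two critical points of $u$ are born or die.} They are a minimum and a merging saddle, or a maximum and a splitting saddle, and they are both inward or both outward. So they are both correct or both incorrect. If they are correct then the plain function is only perturbed. If they are incorrect then one lens serves for both, and $u + h(z)$ has one birth or death in it.

\textit{Two critical values of $u$ cross, but the points are not saddles joining the same two circles.} The only case to check is that of two saddles. They attach bands to the upper sides of the circles at a slightly lower level. If both bands are attached to a single circle then their ends are unlinked, because $\partial B_r$ is a sphere. It follows that each saddle is merging or splitting regardless of the order. It also follows that the arcs along which disks are cut can be chosen disjoint from each other and from the feet of a merging band. The two operations on disks can thus be performed at the same time, and again the plain function is only perturbed.

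\textit{Two saddles joining the same two circles cross.} Here whichever saddle comes first merges and the other splits. The saddles lie in a four-holed sphere bounded by level circles. Identify it with the set $|xy| \leq \epsilon$ in the unit sphere of $\mathbf{R}^3$, so that at the moment of crossing $u = xy$ up to a constant and the saddles are $(0,0,\pm 1)$. Fill it with the set $|xy| \leq \epsilon$ in the unit ball, whose top and bottom consist of four disks.

On this set, consider functions equal to $xy + h(z)$ near the $z$-axis and cut off to $xy$ away from it, with $h$ small. Their critical points are those of $h$. A monotone $h$ gives the plain extension, and a turn at a saddle adds one critical point to $h$. So both standard functions have this form, with the same signs of $h'(\pm 1)$ and opposite signs of $h(1) - h(-1)$. Either $h$ has one critical point on both sides, and we simply move its end values past each other, or it has none on one side and two on the other. In the latter case we create the pair by one birth and then move the end values.
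\end{proof}

\begin{Coro}
\label{ballcoro}
Two sweepouts of genus at most $g$ that agree outside a ball are joined by a $g$-path.
\end{Coro}

\begin{proof}
Enlarge the ball slightly so that it is generic, and make both functions standard in it.
\end{proof}

The argument did not use the boundary of $M$. In $S^3$ it gives Waldhausen's theorem~\cite{waldhausen} that there is one splitting of each genus.

\section{Arcs on a sphere}
\label{arcsect}

Let $\alpha$ be a finite union of disjoint arcs in $M$. Its \textit{weight at level $t$} is the number of solutions of $f|_\alpha = t$, counted with multiplicity, and its \textit{width} is the largest of these weights. By Rolle's theorem, a $C^\infty$-small change in $f$, $\alpha$ and $t$ cannot increase a finite weight. By compactness the same is true of the width.

In this section $B$ is a union of disjoint balls, and $\alpha$ meets each ball in one subarc, which lies in its boundary. A \textit{rerouting} of $\alpha$ replaces each such subarc by an embedded arc in the same sphere that agrees with it near its endpoints.

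\begin{Lem}
\label{splicelem}
If for every $t$ some rerouting has weight less than $w$ at level $t$, then some rerouting has width less than $w$.
\end{Lem}

\begin{proof}
By compactness, $[0,1]$ can be cut into finitely many intervals, on each of which one rerouting works. By Sard's theorem, we may cut at levels that are transverse to the spheres and the arcs and that miss the endpoints of the subarcs. By induction, it suffices to combine a rerouting $\beta$ that works below such a level $t$ with a rerouting $\beta'$ that works above it.

Consider one sphere, with endpoints $p$ and $q$. Form a graph whose vertices are $p$, $q$ and the circles of level $t$. Its edges are the subarcs of $\beta$ below $t$ and the subarcs of $\beta'$ above $t$. We claim that $p$ is connected to $q$. The circles cut the sphere into regions arranged in a tree. Let $R$ be a region on the way from $p$ to $q$, lying below $t$, say. Whenever $\beta$ leaves $R$ and returns, it does so through the same circle. Hence the arcs of $\beta \cap R$ connect the entrance of $R$ to its exit in the graph. The same holds for $\beta'$ in the regions above $t$, and the claim follows.

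Choose an embedded path from $p$ to $q$ in the graph and join its consecutive edges along the level circles. This gives an embedded arc. Tilt each level segment so that it is monotone, or has a single maximum just below $t$, or has a single minimum just above $t$. The weights of the new arc are at most those of $\beta$ up to level $t$, and at most those of $\beta'$ from there on.
\end{proof}

\begin{Lem}
\label{exchangelem}
Suppose that $f$ has genus at most $g$, the balls are generic for $f$, and two reroutings $\beta_0$, $\beta_1$ have width less than $w$. Then there is a $g$-path $f_s$ from $f$ to itself, and an isotopy $\beta_s$ from $\beta_0$ to $\beta_1$ supported near $B$, such that $\beta_s$ has width less than $w$ with respect to $f_s$ for every $s$.
\end{Lem}

\begin{proof}
Put the arcs in general position on the spheres. By Lemma~\ref{balllem} we can make $f$ standard in every ball without changing it on the arcs, and undo this at the end. The lenses miss the arcs, so after removing them from the balls we may assume that $f$ is plain. We will move $\beta_0$ and $\beta_1$ to a common position without increasing the weight at any level.

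Work in one ball, with endpoints $p$ and $q$. Choose finitely many regular levels that separate the critical values of $f|_{\partial B}$. Include the levels of $p$, of $q$ and of all extrema of the two subarcs, along with levels just above and below these. The disks at the chosen levels cut the ball into caps, cylinders, and Y-shaped pieces with a trunk and two legs. Choose a point inside each disk. Join these points by monotone arcs, one in each cylinder and one from each leg to the trunk in each Y, and add a level arc from $p$ to the point in its disk. The result is a tree $T$.

Let $\beta$ be either subarc. It crosses the pieces in monotone strands, and each strand is parallel to an edge of $T$ across a rectangle made of level arcs. So as a point $x$ travels along $\beta$, we can join it to a point $\pi(x) \in T$ by a continuously varying level arc whose interior misses $T \cup \partial B$. Consider the embedded arc that runs in $T$ from $p$ to $\pi(x)$, then along the level arc to $x$, then along the rest of $\beta$.

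As $x$ advances, this arc moves by an isotopy. While the path in $T$ grows, the sequence of heights along the arc does not change. While it shrinks, a maximum is lowered or a minimum is raised, possibly until it cancels with a neighboring extremum. We can round the corners and tilt the level segments without creating new extrema, so no weight increases. When $x$ reaches $q$, the arc runs in $T$ from $p$ to the disk containing $q$, and then across this disk. Up to level-preserving isotopy, this position is the same for $\beta_0$ and $\beta_1$.
\end{proof}

\section{Straight surfaces}
\label{straightsect}

Truncate $\mT$ so that it fills $M$, then thicken each edge to a prism and each triangle to a plate. This divides $M$ into embedded balls, which we call \textit{cells}: prisms, plates and shrunken tetrahedra. Let $X$ be the union of their frontiers. Two cells meet along \textit{faces} of $X$ and three meet along \textit{edges}. Each edge is parallel to an edge of $\mT$ and lies in one cell of each kind, and we take the three dihedral angles there to be $2\pi/3$. Each face is a disk whose boundary consists of two or three edges, alternating with arcs in $\partial M$ that we call \textit{corners}.

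Let $\Gamma$ be the union of the edges of $X$. The \textit{weight} of a surface transverse to $\Gamma$ is its number of intersections with $\Gamma$. The \textit{width} of a function is the width of $\Gamma$ with respect to it.

\begin{Def}
A closed, orientable surface transverse to $X$ is \textit{straight} if none of its arcs in a face has both ends on the same edge.
\end{Def}

An angle structure of the kind in Theorem~\ref{mainthm} assigns an angle in $[0,\pi]$ to each edge of each tetrahedron. The angles sum to $2\pi$ around each edge of $\mT$ and to at most $\pi$ at each vertex of each tetrahedron. There is a further condition on the tetrahedra with a zero angle. We need only its consequence~\cite[Theorem 2.1]{lackenby}: \textit{a closed, connected normal surface with $\chi \geq 0$ is normally parallel to a torus component of $\partial M$.}

\begin{Lem}
\label{weightlem}
If $\mT$ has a partially flat angle structure then one can compute a number $W$ that bounds the weight of every straight surface of genus at most $g$.
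\end{Lem}

\begin{proof}
Consider the non-negative integer solutions of the normal matching equations for $\mT$, with no restriction on quadrilateral types. Each is a sum of \textit{fundamental} (indecomposable) solutions, which form a finite, computable set. Let $K$ be the largest coordinate sum of a fundamental solution. We show that $W = 24gK$ will do.

Counting points, arcs and disks defines a linear, integer-valued Euler characteristic $\chi^*$ on solutions. Give each normal disk an area equal to the sum of its exterior angles minus $2\pi$. These areas are non-negative and their total is $-2\pi\chi^*$, so $\chi^* \leq 0$.

Given a straight surface, discard the circles in the faces and span the remaining curves by disks in the cells. This amounts to compressing and deleting components, so it preserves the weight and does not increase the genus. The resulting surface $S$ meets the prisms in meridian disks and the plates in rectangles. So we can regard it as a surface in $\mT$ made of disks bounded by normal curves.

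In each tetrahedron, the curves other than triangles are parallel. They have the same arcs as $x$ quadrilaterals of one type and $y \leq x$ of another, and there are $\gcd(x,y) \leq x$ of them. Thus $S$ determines a solution $v$. Write $\ell = -\chi^* + \sum y$, where the sum is over the chosen quadrilateral coordinate $y$ of each tetrahedron. Then $\ell$ is a non-negative linear function on solutions, and $\ell(v) \leq -\chi(S) \leq 2g$.

Write $v$ as a sum of fundamental solutions. At most $2g$ summands have $\ell > 0$. A summand with $\ell = 0$ has at most one quadrilateral type in each tetrahedron. It is therefore a connected normal surface with $\chi = 0$, and so a boundary torus. Each such summand gives a component of $S$, formed from triangles closest to the boundary, so there are at most $g$ of them. Hence the coordinate sum of $v$ is at most $3gK$, and each normal disk accounts for at most eight points of $\Gamma$.
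\end{proof}

For the rest of this section $\mT$ is any ideal triangulation. A \textit{tangency} of $f$ is a critical point of its restriction to an edge or a face. We call $f$ \textit{generic} if it has no critical points on $X$, its tangencies are non-degenerate and have distinct levels, and no face tangency lies on an edge. By transversality, a $g$-path can be perturbed into \textit{general position}. This means that it is generic except at finitely many parameters, at each of which one of the following happens:
\begin{itemize}
\item two tangencies have the same level,
\item two tangencies are born or die, in a face or in an edge,
\item a face tangency reaches an edge, necessarily at an edge tangency, or
\item a critical point of $f$ crosses a face.
\end{itemize}

A \textit{detour} is either $\Gamma$ itself or the result of replacing one edge $e$ by an arc in a face containing $e$. The arc must agree with $e$ near its ends and miss the rest of the boundary of the face.

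\begin{Lem}
\label{detourlem}
Suppose that every straight surface of genus at most $g$ has weight less than $w$. Let $f$ belong to a $g$-path in general position. If $\Gamma$ has weight at most $w$ at level $t$ then some detour has weight less than $w$ at level $t$.
\end{Lem}

\begin{proof}
We may assume that the weight is exactly $w$. Then $0 < t < 1$, since the levels near $\partial M$ are straight. Suppose first that the level is tangent to an edge. At the tangency, $f$ increases into one of the three faces and decreases into another. Pushing the edge slightly into the appropriate face removes a double root or turns a triple root into a simple one.

Now suppose that the level is transverse to $\Gamma$. It meets each face in curves that may have crossings, cusps or isolated points. Define the distance between two complementary regions to be the least number of times a path between them crosses the curves, avoiding the singular points. If some edge has more intersections than the distance between its two corners in some face, then a shortest path gives the detour. So assume that every edge is a shortest path in each of its faces.

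We claim that a crossing can be resolved without changing the distance between any two corners. Fix a corner and let $d_1,d_2,d_3,d_4$ be its distances to the four quadrants at the crossing, in cyclic order. Adjacent regions lie on opposite sides of level $t$, so consecutive $d_i$ differ by exactly one. Hence $d_1 = d_3$ or $d_2 = d_4$. Joining two quadrants at equal distance changes no distance from this corner. Thus at most one of the two resolutions affects the distances from any given corner. There are at most three corners, so some resolution affects at most one of them. Every pair of corners then contains an unaffected one, and this proves the claim.

Resolve the crossings one at a time in this way. Every edge is still a shortest path, so no arc has both ends on the same edge. The resolutions are realized by raising or lowering $f$ slightly near each crossing. At a cusp or an isolated point, a perturbation at most adds or removes a small circle. So level $t$ is regular and straight for some sweepout near $f$. It has weight $w$, and its genus is at most $g$ by Lemma~\ref{countlem}. This contradicts the hypothesis.
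\end{proof}

\section{The proof of Theorem~\ref{thinthm}}
\label{thinsect}

Lemma~\ref{detourlem} improves one level of one function. To improve them all at once, we place the detours on spheres and apply Section~\ref{arcsect}.

\begin{proof}[Proof of Theorem~\ref{thinthm}]
Let $f_s$ be a $g$-path whose ends have width at most $W$. Small perturbations do not increase width, so we may assume that the ends are generic and the path is in general position. Then its width $w$ is finite. Assuming $w > W$, we will find a $g$-path of smaller width with the same ends.

By Lemma~\ref{detourlem}, for each $(s,t)$ some detour has weight less than $w$ at level $t$ of $f_s$. The same detour works near $(s,t)$, so finitely many detours suffice for the whole square. Include $\Gamma$ among them. By compactness, they still suffice after each is replaced by a sufficiently $C^\infty$-close copy.

For each edge $e$, choose a subarc $e_0$ of its interior outside which the detours agree with $e$. In each of the three faces at $e$, choose a disk that meets the boundary of the face in $e_0$ and contains the detours of $e_0$ in that face. These three disks are the pages of a book with binding $e_0$. Pages for different edges may overlap in a face, but only away from its boundary. We separate them by pushing them off the face by different small amounts.

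Let $B_e$ be a thin regular neighborhood of the book, extended a little further along $e$ at both ends. The balls $B_e$ are disjoint. The sphere $\partial B_e$ runs parallel to each page, so it carries a close copy of each detour of $e$. We can make these copies agree on the thin tubes at the two ends of $B_e$, and continue them parallel to $e$. After a small isotopy of the balls, the copy of $\Gamma$ is $\Gamma$ itself. The copies of the detours are now reroutings of $\Gamma$.

By Lemma~\ref{splicelem}, for each $s$ some rerouting has width less than $w$ with respect to $f_s$. It also works for nearby $s$. So there are parameters $0 = s_0 < \dots < s_k = 1$ and reroutings $\Gamma_1, \dots, \Gamma_k$ such that $\Gamma_i$ has width less than $w$ for $s \in [s_{i-1}, s_i]$. Since $W < w$, we can take $\Gamma_1 = \Gamma_k = \Gamma$. Perturb the path so that at each intermediate $s_i$ the function is Morse and the balls are generic for it. At $s_i$, use Lemma~\ref{exchangelem} to pass from $\Gamma_i$ to $\Gamma_{i+1}$.

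We now have a $g$-path from $f_0$ to $f_1$, together with an isotopy from $\Gamma$ to itself, along which the width is less than $w$. Extend the isotopy to $M$ and pull the functions back by it. This gives a $g$-path of width less than $w$ from $f_0$ to $f_1 \circ \phi$. Here $\phi$ fixes $\Gamma$ and is supported in disjoint balls, each of which meets $\Gamma$ in an unknotted arc. A diffeomorphism of a ball that fixes the boundary and an unknotted arc is isotopic to the identity through such diffeomorphisms. So we can continue from $f_1 \circ \phi$ to $f_1$ without changing the width. The second statement of the theorem follows by induction on $w$.

For the first statement, apply the same construction to a single generic sweepout of width $w > W$. Lemma~\ref{splicelem} gives a rerouting of smaller width. This rerouting is isotopic to $\Gamma$, so the sweepout is isotopic to one of smaller width, and again we use induction.
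\end{proof}

\section{Movies}
\label{moviesect}

Let $f$ be a generic sweepout. The \textit{picture} at level $t$ consists of the components of $f^{-1}(t) \cap \tau$ that meet $\Gamma$, for all faces $\tau$, with their lower sides marked. We consider pictures up to isotopies of $X$ that preserve every edge and face. At a level with no tangency the picture is a system of disjoint arcs, which we call a \textit{pattern}.

A face tangency is \textit{negligible} if it changes the number of level circles in its face. It does not change the pattern. The picture at any other tangency is a \textit{frame}, and there are two kinds. In the first, two different arcs meet at a saddle in a face, and we also record the side of the face towards which $f$ increases. In the second, the level touches an edge at a minimum or a maximum. Then one or two of the adjacent faces contain a curve, possibly closed, that is tangent to the edge. A frame determines the patterns just below and above it. There are finitely many frames whose patterns have weight at most $W$, and they can be listed.

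\begin{Def}
A \textit{movie} is a finite sequence of frames in which the pattern above each frame is the pattern below the next. It must begin with the pattern of a surface parallel to $\partial_- M$ and end with that of a surface parallel to $\partial_+ M$. Its \textit{width} is the largest weight of its patterns. A \textit{block} is a run of consecutive frames.
\end{Def}

A generic sweepout has a movie of the same width. Conversely, we can recover a sweepout from a movie by using Section~\ref{ballsect} in the cells. To do so, shrink each cell slightly and round its corners. The function on the boundary of this ball has one critical point for each tangency in a face of the cell. It has one for each edge tangency at which $f$ increases into both adjacent faces of the cell or decreases into both. It also has one correct extremum for each disk in which the cell meets $\partial M$. A \textit{model} of a movie is a generic sweepout with that movie which is standard in these balls and has no critical points outside them.

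For each frame, fix a piece of a model as follows. Thicken the frame to a band of levels near $X$. A closed curve in the frame leaves a circle at one end of the band, which we cap off in its face by a disk with one extremum. Extend over the cells using turns and the four operations on disks. The piece is bounded by its two patterns, with their curves spanned by disks in the cells. We can therefore stack the pieces in any movie, and add a collar of $\partial M$, to get its \textit{stacked model}.

\begin{Lem}
\label{modellem}
All models of a movie have the same genus and isotopic splittings. A generic sweepout of genus at most $g$ is joined by a $g$-path to every model of its movie.
\end{Lem}

\begin{proof}
For a model, $c_1 - c_0$ is the sum over the cells of $s_{\rm out} - m_{\rm out}$, as in~(\ref{counteq}). The contribution of each non-negligible tangency can be read from its frame. A negligible tangency is outward for exactly one of the two adjacent cells. If it is a saddle then it is merging for both or splitting for both. So the negligible tangencies in a face contribute the number of their merging saddles minus the number of their minima.

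To compute this difference, follow the components of the sublevel set in the face that miss $\Gamma$. One is created at each minimum. One is lost at each negligible merging saddle, and one is lost whenever a closed curve in the face reaches an edge at an edge minimum. None remain at the end. The last kind of event is recorded by the movie, so the movie determines the difference, and hence the genus.

Let $f$ and $f'$ be two models. Reparametrize the levels and apply an isotopy preserving $X$, so that corresponding frames occur at the same levels and the functions agree on $\Gamma$ and near $\partial M$. At each edge tangency their derivatives into the three faces have the same signs. So by interpolating in a thin neighborhood of $\Gamma$, we can make them agree near $\Gamma$ without creating tangencies or critical points.

Now replace the germ of $f$ by that of $f'$ along one face at a time, each time using the standard extension in the two adjacent cells. Every step produces a model of the same movie, and thus of the same genus. The interiors of the face and the two cells form an open ball, so by Corollary~\ref{ballcoro} and Lemma~\ref{cerflem} the splitting does not change. This proves the first statement. For the second, apply Lemma~\ref{balllem} in each cell to reach one model, then use the first statement.
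\end{proof}

We may now speak of the genus and the splitting of a movie, and compute them from its stacked model. We will change movies by two kinds of moves.

The \textit{open star} of an edge is the union of the interiors of the edge, its three faces and its three cells. It is an open ball. A \textit{star move} replaces a block of at most two frames by another such block with the same first and last patterns. We require that outside the open star of some edge, the two blocks have the same sequence of tangencies and the same curves in the faces. Either block may be empty.

Each non-empty block determines a slab in the stacked model, and we call the block \textit{inert} if its slab is. This depends only on the block and can be checked by counting handles. The \textit{type} of the block is the isotopy class of its first and last patterns, drawn together on $X$ as they appear in this slab. The type determines the slab as a submanifold of $M$, up to isotopy preserving $X$, because its boundary consists of disks spanning these curves. A \textit{slab move} replaces an inert block by another inert block of the same type.

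\begin{Lem}
\label{movelem}
A slab move preserves the splitting of a movie. If two movies of genus at most $g$ differ by a star move then their models are joined by a $g$-path. Along a $g$-path in general position, the movie changes only by star moves.
\end{Lem}

\begin{proof}
For a slab move, the two stacked models can be taken to agree outside the slab. By Lemmas~\ref{inertlem} and~\ref{cerflem}, they are joined on each component of the slab by a path of constant genus. We can keep this path fixed in a collar of the boundary, so it extends over $M$.

For a star move, give the tangencies outside the star the same levels in both models. As in the proof of Lemma~\ref{modellem}, choose the models to agree near $\partial M$ and the other edges, then along the faces outside the star, and then in the cells outside the star. They now agree outside a ball, so Corollary~\ref{ballcoro} applies.

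Along a path in general position, the movie is constant between exceptional parameters. At an exceptional parameter it changes only in a thin band of levels, which contains at most two tangencies before and after. Choose an open star containing the point where genericity fails. (If two tangencies have the same level, choose either of them.) Outside this star, the tangencies and the curves occur in the same sequence before and after.
\end{proof}

\section{The proofs of Theorems~\ref{graphthm} and~\ref{mainthm}}
\label{finalsect}

Movies of bounded width are words in a finite alphabet. It remains to bound their length.

\begin{proof}[Proof of Theorem~\ref{graphthm}]
In this proof all movies have genus at most $g$ and width at most $W$. A type is a marked system of arcs of weight at most $2W$, so we can compute an integer $N \geq 2$ greater than the number of types. By a \textit{move} we mean a star move, or a slab move between blocks of length at most $N$. Let $L = (6g+5)N$. The vertices of $\mG$ are the stacked models of the movies of length at most $L$, and its edges are the moves between them. This graph is finite and constructible, and Lemma~\ref{movelem} gives property~(2).

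We claim that a movie of length greater than $L$ can be shortened by a slab move that avoids any two given blocks of length at most $N$. The frames outside the two blocks form at most three runs, so one run contains $2g+1$ disjoint blocks of length $N$. By the proof of Lemma~\ref{countlem}, one of these contains no essential handle, so all $N$ of its non-empty initial segments are inert. Two of these segments have the same type. Replacing the longer by the shorter preserves the genus and introduces no new patterns. This proves the claim.

For property~(1), perturb the sweepout to be generic, pass to a model by Lemma~\ref{modellem}, and shorten its movie until the length is at most $L$.

For property~(3), put the $g$-path in general position. By Lemmas~\ref{modellem} and~\ref{movelem}, it gives a sequence of movies $\omega_0, \dots, \omega_n$ related by moves, with $\omega_0$ and $\omega_n$ in $\mG$. Suppose that a longest term $\omega_i$ has length greater than $L$. Each of its two neighbors is obtained from it by replacing one block, and by the claim we can shorten $\omega_i$ away from both blocks. The same slab move then applies to $\omega_{i-1}$, $\omega_i$ and $\omega_{i+1}$. Call the results $\omega'_{i-1}$, $\omega'_i$ and $\omega'_{i+1}$. Consecutive terms of
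$$\omega_{i-1},\ \omega'_{i-1},\ \omega'_i,\ \omega'_{i+1},\ \omega_{i+1}$$
are related by moves, and the three new terms are shorter than $\omega_i$. So we have reduced either the greatest length or the number of terms that attain it. After finitely many repetitions, the sequence is a path in $\mG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Fix a genus $g$ and a partition of $\partial M$. Compute $W$ by Lemma~\ref{weightlem} and construct $\mG$. By Theorems~\ref{thinthm} and~\ref{graphthm}, every sweepout of genus at most $g$ is joined to a vertex by a $g$-path. Moreover, two vertices are joined by a $g$-path if and only if they lie in the same component. By Lemma~\ref{cerflem}, the components of $\mG$ therefore correspond exactly to the isotopy classes of genus $g$ splittings with this partition.

Choose one vertex in each component. It comes with an explicit handle decomposition. Amalgamate this, which can be done algorithmically~\cite[Proposition 3.3]{lackenby}, and stabilize the result to genus $g$. Doing so for every partition and every genus up to the given bound proves~(1).

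A given Heegaard surface is isotopic to exactly one member of the list for its genus. We can find this member by enumerating piecewise linear isotopies until one succeeds. This decides whether two splittings are isotopic. By locating the stabilizations of the splittings of one lower genus, it also decides whether a splitting is stabilized. This proves~(2).

For~(3), stabilize both splittings to each genus in turn and apply~(2). The process stops because a generic path between two sweepouts is a $g$-path for some $g$.

So far the two sides of a splitting have been ordered. For the unordered statements, exchange the sides of each listed splitting, locate the result on the list, and identify the two entries.
\end{proof}

Lemmas~\ref{cerflem}, \ref{modellem} and~\ref{movelem} do not use the angle structure. They show that in any ideal triangulation, two movies of genus at most $g$ have isotopic genus $g$ stabilizations if and only if they are related by star moves through movies of genus at most $g$. This characterization becomes an algorithm whenever the weights of the straight surfaces of genus at most $g$ have a known bound.

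\begin{thebibliography}{99}

\bibitem{bachman}
D.~Bachman, \emph{Connected sums of unstabilized Heegaard splittings are unstabilized}, Geom. Topol. \textbf{12} (2008), 2327--2378.

\bibitem{barannikov}
S.~Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem{bonahon}
F.~Bonahon, \emph{Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 237--270.

\bibitem{cerf:gamma}
J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4 = 0)$}, Lecture Notes in Math., vol.~53, Springer, 1968.

\bibitem{cerf}
J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem{cgk}
T.~H. Colding, D.~Gabai, and D.~Ketover, \emph{On the classification of Heegaard splittings}, Duke Math. J. \textbf{167} (2018), 2833--2856.

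\bibitem{curley}
C.~Curley, \emph{Non-singular extensions of Morse functions}, Topology \textbf{16} (1977), 89--97.

\bibitem{gabai}
D.~Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{johannson}
K.~Johannson, \emph{Heegaard surfaces in Haken 3-manifolds}, Bull. Amer. Math. Soc. \textbf{23} (1990), 91--98.

\bibitem{johnson:stable}
J.~Johnson, \emph{Stable functions and common stabilizations of Heegaard splittings}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3747--3765.

\bibitem{johnson}
J.~Johnson, \emph{Calculating isotopy classes of Heegaard splittings}, preprint (2010), arXiv:1004.4669.

\bibitem{lackenby}
M.~Lackenby, \emph{An algorithm to determine the Heegaard genus of simple 3-manifolds}, Algebr. Geom. Topol. \textbf{8} (2008), 911--934, arXiv:0709.0376.

\bibitem{laudenbach}
F.~Laudenbach, \emph{A proof of Reidemeister-Singer's theorem by Cerf's methods}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014), 197--221.

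\bibitem{li}
T.~Li, \emph{An algorithm to determine the Heegaard genus of a 3-manifold}, Geom. Topol. \textbf{15} (2011), 1029--1106.

\bibitem{lovasz}
L.~Lov\'asz, \emph{On some connectivity properties of Eulerian graphs}, Acta Math. Acad. Sci. Hungar. \textbf{28} (1976), 129--138.

\bibitem{rieck}
Y.~Rieck, \emph{A proof of Waldhausen's uniqueness of splittings of $S^3$ (after Rubinstein and Scharlemann)}, Geom. Topol. Monogr. \textbf{12} (2007), 277--284.

\bibitem{rubinstein}
J.~H. Rubinstein, \emph{Polyhedral minimal surfaces, Heegaard splittings and decision problems for 3-dimensional manifolds}, Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, pp.~1--20.

\bibitem{stocking}
M.~Stocking, \emph{Almost normal surfaces in 3-manifolds}, Trans. Amer. Math. Soc. \textbf{352} (2000), 171--207.

\bibitem{waldhausen}
F.~Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology \textbf{7} (1968), 195--203.

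\end{thebibliography}

\end{document}
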